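\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\MTP}{\ensuremath{\mathrm{MTP}_2}}
\newcommand{\TP}{\ensuremath{\mathrm{TP}_2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[On the pairwise criterion for total positivity]
{On the pairwise criterion for multivariate total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-negative function $f$ on a product of chains is \MTP{} if $f(x)f(y)\leq f(x\wedge y)f(x\vee y)$ for all $x,y$. It is \TP{} in pairs if this holds whenever $x$ and $y$ differ in at most two coordinates. The two properties agree for positive functions, but not in general. Fallat, Lauritzen, Sadeghi, Uhler, Wermuth and Zwiernik conjectured that they agree whenever the support is coordinate-wise connected. We prove this, for discrete variables and for continuous densities, by adapting the diamond-closure that Retakh and Saks used to study pseudo-roots of non-commutative polynomials.

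We then determine exactly the supports on which the pairwise criterion is valid, both pointwise and for arbitrary densities defined almost everywhere. We also show that on finite state spaces the Hammersley--Clifford theorem holds for every distribution that is \TP{} in pairs and has coordinate-wise connected support.
\end{abstract}

\maketitle

\section{Introduction}

The study of positive dependence through a lattice inequality for the density goes back to Fortuin, Kasteleyn and Ginibre \cite{FKG}, and was developed systematically by Karlin and Rinott \cite{KR}. The inequality is a standard hypothesis in statistical mechanics, in auction theory \cite{MW} and in the theory of graphical models \cite{FLSUWZ,LUZ}.

Let $X=X_1\times\cdots\times X_d$ be a product of chains (totally ordered sets), and write $\wedge$ and $\vee$ for the coordinate-wise minimum and maximum. A function $f:X\to[0,\infty)$ is {\em multivariate totally positive of order two}, or \MTP, if
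\begin{equation}
\label{eqn:main}
f(x)f(y)\leq f(x\wedge y)f(x\vee y)
\end{equation}
for all $x,y\in X$. It is {\em \TP{} in pairs} if (\ref{eqn:main}) holds whenever $x$ and $y$ differ in at most two coordinates. The second condition involves only two-dimensional sections of $f$, and it is the one usually checked in practice. The {\em support} of $f$ is the set $S(f)=\{x:f(x)>0\}$; no closure is taken.

For strictly positive $f$ the two conditions are equivalent (see \cite{Lo,Ke,To}). Karlin and Rinott \cite[Proposition 2.1]{KR} extended the equivalence to functions with {\em interval support}, meaning that $x,y\in S(f)$ and $x\wedge y\leq z\leq x\vee y$ imply $z\in S(f)$. This amounts to positivity on a box. Many natural supports are not boxes, among them those of order statistics, height functions and contingency tables with structural zeros. As Kemperman \cite{Ke} observed, some hypothesis on the support is needed.

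\begin{example}
\label{example:intro}
Let $X=\{0,1\}^3$, $x=(0,0,1)$ and $y=(1,1,0)$. The indicator function of $\{x,y\}$ is \TP{} in pairs, but violates (\ref{eqn:main}). It does not help to assume that the support is a sublattice. Let $f(x)=2$, let $f=1$ at the other three points with $z_1=z_2$, and let $f=0$ elsewhere. The only incomparable points of $S(f)$ are $x$ and $y$, which differ in three coordinates. So $f$ is \TP{} in pairs, and again (\ref{eqn:main}) fails.
\end{example}

In both cases the support falls into two pieces, and one cannot pass between them by changing one coordinate at a time. Fallat, Lauritzen, Sadeghi, Uhler, Wermuth and Zwiernik \cite[Section 3]{FLSUWZ} conjectured that this is the only obstruction: {\em a function that is \TP{} in pairs is \MTP, provided that its support is coordinate-wise connected.} The term, which they take from Peters \cite{Pe}, means that the connected components of the support can be joined by axis-parallel lines. To our knowledge the conjecture has remained open.

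The classical proof does not apply here. It multiplies pairwise inequalities at points whose coordinates are borrowed from $x$ and $y$, and $f$ may vanish at these points. A path inside the support may have to change the same coordinate many times. It is not even clear in advance that $x\wedge y$ and $x\vee y$ belong to the support.

Our approach comes from a different subject. Retakh and Saks \cite{RS} asked which pseudo-roots of a non-commutative polynomial are rational functions of which others. Pseudo-roots label the arcs of the cover graph of a modular lattice, and in each diamond of this graph the two upper arcs and the two lower arcs determine each other. They proved \cite[Theorem 3.3]{RS} that, in a finite modular lattice, a connected set of arcs closed under this operation is the cover graph of a cover-preserving sublattice. The pairwise inequalities force the same kind of closure on $S(f)$. For binary variables, the theorem of Retakh and Saks therefore already shows that a connected support is a sublattice. For general chains a change of one coordinate is not a cover, and the height function used in their proof is not available. We replace covers by what we call a {\em step relation}, and prove that connected diamond-closed sets are sublattices in this generality (Theorem~\ref{thm:closed}). We then show that (\ref{eqn:main}) spreads from diamonds to all pairs (Theorem~\ref{thm:local-global}).

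This proves the conjecture for discrete variables and for continuous densities (Corollary~\ref{cor:conjecture}). The proof allows the chains $X_i$ to be replaced by arbitrary lattices. It also leads to a necessary and sufficient condition: the pairwise criterion is valid on a given support exactly when any two incomparable points of the support can be joined within it by changing one coordinate at a time (Theorem~\ref{thm:exact}).

For a density that is only measurable, the topology of the support can be altered on a null set, and topological connectedness is not enough (Section~\ref{subsec:example}). In Section~\ref{sec:ae} we give the necessary and sufficient condition in this setting too (Theorem~\ref{thm:ae}). In particular the conjecture holds almost everywhere as soon as the support agrees, up to a null set, with a coordinate-wise connected open set.

The same structure removes the positivity hypothesis from another classical result. In Theorem~\ref{thm:HC} we show that, for finite chains, a distribution with connected diamond-closed support factorizes according to a graph if and only if it is pairwise Markov. For binary variables, Kahle and Sullivant \cite{KS} proved this for supports that are natural distributive lattices.

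\section{Preliminaries}

\subsection{Log-supermodular functions}

Let $L$ be a lattice and $f:L\to[0,\infty)$. We call a pair $x,y\in L$ {\em good} (for $f$) if it satisfies (\ref{eqn:main}), and we call $f$ {\em log-supermodular} if every pair is good. A pair is automatically good if its members are comparable, or if one of them lies outside $S(f)$.

The indicator function of a set $S$ is denoted $\one_S$, and $[d]=\{1,\ldots,d\}$. For a point $x$ of a product, $x[i\leftarrow s]$ is the point obtained by replacing $x_i$ with $s$. The set of these points, as $s$ varies, is the {\em line} through $x$ in direction $i$.

\subsection{Step relations and diamonds}
\label{subsec:steps}

A {\em step relation} on a lattice $L$ is a reflexive and symmetric relation $\sim$ such that
\[
x\sim y\quad\text{implies}\quad x\wedge c\sim y\wedge c\ \text{ and }\ x\vee c\sim y\vee c\qquad\text{for all }c\in L.
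\]
The definition is self-dual. Here are three examples.
\begin{enumerate}
\item $L$ is a product of lattices, and $x\sim y$ if $x$ and $y$ differ in at most one coordinate.
\item $L$ is modular, and $x\sim y$ if $x=y$ or one of them covers the other. This is the setting of \cite{RS}.
\item $L=\R^d$, and $x\sim y$ if $x$ and $y$ differ in at most one coordinate, and there by at most a fixed $\delta>0$.
\end{enumerate}
On a product, $\sim$ denotes the first relation unless we say otherwise.

\begin{proposition}
\label{prop:diamond}
For any step relation, $x\sim x\wedge y\sim y$ holds if and only if $x\sim x\vee y\sim y$. Both hold if $x\sim y$.
\end{proposition}

\begin{proof}
Joining both sides of $x\sim x\wedge y$ with $y$ gives $x\vee y\sim y$. In the same way $y\sim x\wedge y$ gives $x\vee y\sim x$. The converse is dual. If $x\sim y$, taking the meet with $x$ and with $y$ gives $x\sim x\wedge y\sim y$.
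\end{proof}

A pair satisfying these equivalent conditions is a {\em diamond pair}. A set $S\subseteq L$ is {\em diamond-closed} if it contains $x\wedge y$ and $x\vee y$ for every diamond pair $x,y\in S$. If all diamond pairs are good for $f$, then $S(f)$ is diamond-closed.

In a product of lattices, the members of a diamond pair differ in at most two coordinates. In a product of chains, conversely, two incomparable points that differ in at most two coordinates form a diamond pair. Thus {\em a function on a product of chains is \TP{} in pairs if and only if all diamond pairs are good.}

\subsection{Connected sets}
\label{subsec:connected}

A {\em path} in $S\subseteq L$ is a sequence $x^0\sim x^1\sim\cdots\sim x^k$ of elements of $S$, with $k\geq 0$. It is {\em increasing} if $x^0\leq x^1\leq\cdots\leq x^k$. The classes of elements joined by paths in $S$ are the {\em $\sim$-components} of $S$, and $S$ is {\em $\sim$-connected} if it has at most one. If $S$ is diamond-closed and $x,y\in S$ is a diamond pair, then $x$, $y$, $x\wedge y$ and $x\vee y$ lie in one $\sim$-component. So the $\sim$-components of a diamond-closed set are diamond-closed.

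Now let $X$ be a product of subsets of $\R$. A set $S\subseteq X$ is {\em coordinate-wise connected} if any two of its topological components can be joined by a finite sequence of such components in which consecutive members meet a common line.

\begin{proposition}
\label{prop:open}
An open subset of $X$ is coordinate-wise connected if and only if it is $\sim$-connected.
\end{proposition}

\begin{proof}
Each point of an open set $S$ has a neighborhood in $S$ that is a product set, and product sets are $\sim$-connected. So the $\sim$-components of $S$ are open, and each topological component lies within one of them. Both implications follow.
\end{proof}

The support of $f$ is open in $X$ whenever $f$ is continuous, and in particular whenever all the $X_i$ are discrete.

\subsection{An example: topological connectedness is not enough}
\label{subsec:example}

In $\R^3$ let
\[
S=\big((0,1)^2\times(1,2)\big)\ \cup\ \{(1,1,1)\}\ \cup\ \big((1,2)^2\times(0,1)\big).
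\]
This set is topologically connected. Each of its three pieces is a box, and points from different pieces differ in all three coordinates, so $\one_S$ is \TP{} in pairs. But if $x$ lies in the first cube and $y$ in the second, then $x\wedge y\notin S$. So (\ref{eqn:main}) fails on a set of pairs of positive measure. For supports that are not open, the conjecture must therefore be read with a notion of connectedness that excludes passage through a single corner. The relation $\sim$ provides one, and Section~\ref{sec:ae} provides one that ignores null sets.

\section{Diamond-closure for a step relation}
\label{sec:main}

In the first two subsections, $L$ is an arbitrary lattice with a step relation $\sim$. No finiteness or modularity is assumed.

\subsection{Connected diamond-closed sets}

\begin{theorem}
\label{thm:closed}
Let $S\subseteq L$ be $\sim$-connected and diamond-closed. Then:
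\begin{enumerate}
\item $S$ is a sublattice of $L$.
\item If $x,y\in S$ and $x\leq y$, then $S$ contains an increasing path from $x$ to $y$.
\end{enumerate}
\end{theorem}

The proof in \cite{RS} uses diamonds to move the upward steps of a path ahead of its downward steps. We do the same, but we move whole monotone segments at once, by the tiling argument familiar from Church--Rosser theorems \cite{Ne}. This makes it unnecessary to keep track of lengths.

\begin{proof}
For $x,y\in S$, write $x\sqsubseteq y$ if $S$ contains an increasing path from $x$ to $y$. This relation is reflexive and transitive.

\begin{lemma}
\label{lemma:tiling}
If $z\sqsubseteq x$ and $z\sqsubseteq y$, then $x\vee y\in S$, $x\sqsubseteq x\vee y$ and $y\sqsubseteq x\vee y$. Dually, if $x\sqsubseteq w$ and $y\sqsubseteq w$, then $x\wedge y\in S$, $x\wedge y\sqsubseteq x$ and $x\wedge y\sqsubseteq y$.
\end{lemma}

\begin{proof}
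Let $a_0,\ldots,a_p$ and $b_0,\ldots,b_q$ be increasing paths in $S$ from $z$ to $x$ and from $z$ to $y$. Put $g_{k,l}=a_k\vee b_l$. Then $g_{k,0}=a_k$ and $g_{0,l}=b_l$ belong to $S$. For $k,l\geq 1$, the definition of a step relation gives
\[
g_{k-1,l}\sim g_{k,l}\sim g_{k,l-1},
\]
and $g_{k,l}=g_{k-1,l}\vee g_{k,l-1}$. So $g_{k-1,l},g_{k,l-1}$ is a diamond pair. By induction on $k+l$, every $g_{k,l}$ belongs to $S$. The sequences $g_{p,0},\ldots,g_{p,q}$ and $g_{0,q},\ldots,g_{p,q}$ are the required paths.
\end{proof}

Say that $x,y\in S$ are {\em joinable} if $x\sqsubseteq w$ and $y\sqsubseteq w$ for some $w\in S$. This relation is transitive. Indeed, if $x,y\sqsubseteq w$ and $y,z\sqsubseteq w'$, then the lemma gives $w,w'\sqsubseteq w\vee w'$, and so $x,z\sqsubseteq w\vee w'$. If $x,y\in S$ and $x\sim y$, then by Proposition~\ref{prop:diamond} they are joinable with $w=x\vee y$. Since $S$ is $\sim$-connected, any two elements $x,y$ of $S$ are joinable.

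The second half of the lemma now shows that $x\wedge y\in S$ and $x\wedge y\sqsubseteq x,y$. The first half, with $z=x\wedge y$, shows that $x\vee y\in S$. Finally, if $x\leq y$ then $x=x\wedge y\sqsubseteq y$.
\end{proof}

\subsection{From diamonds to all pairs}

\begin{theorem}
\label{thm:local-global}
Let $f:L\to[0,\infty)$, and suppose that all diamond pairs are good. Then every $\sim$-component $K$ of $S(f)$ is a sublattice, and every pair $x,y\in K$ is good. In particular, if $S(f)$ is $\sim$-connected then $f$ is log-supermodular.
\end{theorem}

\begin{proof}
The set $K$ is $\sim$-connected and diamond-closed, so Theorem~\ref{thm:closed} applies to it. For $x,y\in K$ we may therefore define the positive number
\[
\rho(x,y)=\rho(y,x)=\frac{f(x\wedge y)f(x\vee y)}{f(x)f(y)}.
\]
We must show that $\rho\geq 1$.

\begin{lemma}
\label{lemma:product}
For $x,y\in K$, the number $\rho(x,y)$ is a finite product of numbers $\rho(v,u)$ with $u,v\in K$ and $v\sim u\wedge v$. If $y\sim x\wedge y$, these pairs $u,v$ can be taken to be diamond pairs.
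\end{lemma}

\begin{proof}
Let $a_0,\ldots,a_p$ be an increasing path in $K$ from $x\wedge y$ to $x$. Define elements of $K$ by
\[
u_k=a_k\vee y,\qquad v_k=x\wedge u_k\qquad(0\leq k\leq p).
\]
Then $u_0=y$, $u_p=x\vee y$, $v_0=x\wedge y$ and $v_p=x$. Since $a_k\leq v_k\leq u_k$, we have $v_k\vee y=u_k$. Since $y\leq u_{k-1}\leq u_k$, it follows that
\[
v_k\vee u_{k-1}=u_k,\qquad v_k\wedge u_{k-1}=x\wedge u_{k-1}=v_{k-1}\qquad(1\leq k\leq p).
\]
Therefore
\[
\prod_{k=1}^p\rho(v_k,u_{k-1})=\prod_{k=1}^p\frac{f(v_{k-1})f(u_k)}{f(v_k)f(u_{k-1})}=\rho(x,y).
\]
From $a_{k-1}\sim a_k$ we get $u_{k-1}\sim u_k$, and then $v_{k-1}\sim v_k$. This proves the first assertion.

If $y\sim x\wedge y$, joining both sides with $v_{k-1}$ gives $u_{k-1}\sim v_{k-1}$. Then $v_k,u_{k-1}$ is a diamond pair.
\end{proof}

By the second assertion of the lemma and the symmetry of $\rho$, we have $\rho(v,u)\geq 1$ whenever one of $u,v\in K$ is related by $\sim$ to $u\wedge v$. By the first assertion, $\rho(x,y)\geq 1$ for all $x,y\in K$.
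\end{proof}

\subsection{The pairwise criterion}

Applying Theorem~\ref{thm:local-global} to the first step relation of Section~\ref{subsec:steps}, and using Proposition~\ref{prop:open}, we obtain the conjecture.

\begin{corollary}
\label{cor:conjecture}
\begin{enumerate}
\item Let $f$ be a non-negative function on a product of finitely many lattices, such that every pair differing in at most two coordinates is good. If $S(f)$ is $\sim$-connected, then $f$ is log-supermodular.
\item Let $X$ be a product of subsets of $\R$, and let $f:X\to[0,\infty)$ be \TP{} in pairs. If $S(f)$ is open in $X$ and coordinate-wise connected, then $f$ is \MTP.
\end{enumerate}
\end{corollary}

\begin{remark}
The other step relations give criteria with fewer inequalities. Suppose, for instance, that the support of $f:\mathbb{Z}^d\to[0,\infty)$ is connected in the nearest-neighbor graph. Then $f$ is \MTP{} as soon as the pairs $z+e_i,z+e_j$ are good for all $z\in\mathbb{Z}^d$ and all unit vectors $e_i\neq e_j$.
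\end{remark}

We also obtain a local test for the hypothesis of Holley's comparison theorem \cite{Ho}.

\begin{corollary}
Let $f$ and $g$ be \TP{} in pairs on a product of chains, with $\sim$-connected supports that intersect. If $f(x)g(y)\leq f(x\wedge y)g(x\vee y)$ whenever $x\sim y$, then this inequality holds for all $x,y$.
\end{corollary}

\begin{proof}
Define $F$ on $X\times\{0,1\}$ by $F(x,0)=f(x)$ and $F(x,1)=g(x)$. Then $F$ is \TP{} in pairs and has $\sim$-connected support, so it is \MTP.
\end{proof}

We can now say exactly when the pairwise criterion is valid. A subset $S$ of a product of chains is the support of some function that is \TP{} in pairs if and only if it is diamond-closed, and then $\one_S$ is such a function. So we need only consider diamond-closed sets.

\begin{theorem}
\label{thm:exact}
Let $S$ be a diamond-closed subset of a product of chains. The following are equivalent:
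\begin{enumerate}
\item Every function with support $S$ that is \TP{} in pairs is \MTP.
\item Any two incomparable points of $S$ lie in the same $\sim$-component.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(2)\Rightarrow(1)$ follows from Theorem~\ref{thm:local-global}, because comparable pairs are good.

Assume (1). Then $\one_S$ is \MTP, so $S$ is a sublattice. Suppose that $x,y\in S$ are incomparable and lie in different $\sim$-components. Let $A$ be the $\sim$-component of $x$, and let $B=S\setminus A$. For $i\in[d]$ and $g:X_i\to(0,\infty)$, put
\begin{equation}
\label{eqn:test}
f_{i,g}(z)=g(z_i)\one_A(z)+\one_B(z).
\end{equation}
A diamond pair in $S$ lies, with its meet and join, entirely in $A$ or entirely in $B$. The meet and join have the same two $i$th coordinates as the pair, so (\ref{eqn:main}) holds there with equality. Thus $f_{i,g}$ is \TP{} in pairs, and its support is $S$.

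We have $f_{i,g}(x)f_{i,g}(y)=g(x_i)$, and there are three cases.
\begin{itemize}
\item If neither $x\wedge y$ nor $x\vee y$ lies in $A$, take $g=2$.
\item If both lie in $A$, take $g=1/2$.
\item If exactly one of them, say $w$, lies in $A$, then $w\neq x$ because $x$ and $y$ are incomparable. Choose $i$ with $w_i\neq x_i$, and $g$ with $g(x_i)=2$ and $g(w_i)=1$.
\end{itemize}
In each case $x,y$ is not good for $f_{i,g}$, which contradicts (1).
\end{proof}

\section{Densities defined almost everywhere}
\label{sec:ae}

In this section $d\geq 2$, each $X_i$ is a Borel subset of $\R$ with a nonzero $\sigma$-finite Borel measure $\mu_i$, and $\mu=\mu_1\otimes\cdots\otimes\mu_d$. All sets and functions are Borel. Only null sets matter, so we replace each $\mu_i$ by an equivalent probability measure.

A function $f:X\to[0,\infty)$ is {\em \MTP{} almost everywhere} if $\mu\otimes\mu$-almost every pair is good. It is {\em \TP{} in pairs almost everywhere} if, for all $i\neq j$, the pair $x$, $x[i\leftarrow s][j\leftarrow t]$ is good for $\mu\otimes\mu_i\otimes\mu_j$-almost every $(x,s,t)$. In that case $\one_{S(f)}$ has the same property.

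\subsection{Splittings}

A {\em splitting} of $S\subseteq X$ is a partition $S=A\cup B$ such that, for each $i$, almost every line in direction $i$ meets at least one of $A,B$ in a $\mu_i$-null set. Equivalently, for each $i$ and almost every $(x,s)$, it does not happen that one of $x$, $x[i\leftarrow s]$ lies in $A$ and the other in $B$. We call $S$ {\em essentially connected} if in every splitting one of the two parts is null. By Fubini's theorem, this property is not affected by changing $S$ on a null set.

\begin{proposition}
\label{prop:essential}
Suppose that each $\mu_i$ is positive on nonempty open subsets of $X_i$. Then every coordinate-wise connected open set $U\subseteq X$ is essentially connected.
\end{proposition}

\begin{proof}
Let $U=A\cup B$ be a splitting. By a box we mean a product of nonempty open sets that is contained in $U$. On a box, $\one_A$ is almost everywhere unchanged by averaging over any one coordinate. It is then unchanged by averaging over all of them, so it is almost everywhere equal to $0$ or to $1$. Call this value the type of the box.

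Two boxes that meet do so in positive measure, so each point of $U$ has a well-defined type. Suppose that $x,y\in U$ differ only in coordinate $i$. They lie in boxes that have the same factors in all other coordinates. If the types differed, the lines in direction $i$ that meet both $A$ and $B$ in positive measure would form a set of positive measure. So $x$ and $y$ have the same type. By Proposition~\ref{prop:open}, all points of $U$ have the same type. Since $U$ is a countable union of boxes, $A$ or $B$ is null.
\end{proof}

\subsection{The pairwise criterion almost everywhere}

\begin{theorem}
\label{thm:ae}
Let $S\subseteq X$ be such that $\one_S$ is \TP{} in pairs almost everywhere. The following are equivalent:
\begin{enumerate}
\item Every function with support $S$ that is \TP{} in pairs almost everywhere is \MTP{} almost everywhere.
\item For every splitting $S=A\cup B$, almost every pair in $A\times B$ is comparable.
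\end{enumerate}
In particular, (1) holds if $S$ is essentially connected.
\end{theorem}

\begin{proof}
Assume (1), and let $S=A\cup B$ be a splitting. For almost every axis-parallel rectangle with two incomparable corners in $S$, all four corners lie in $S$, and all lie in the same part of the splitting. So the functions (\ref{eqn:test}) are \TP{} in pairs almost everywhere. By (1), they and $\one_S$ are \MTP{} almost everywhere. Consider an incomparable pair $(x,y)\in A\times B$ with $x\wedge y,x\vee y\in S$. By the three cases in the proof of Theorem~\ref{thm:exact}, it fails to be good for some $f_{i,g}$, where $g$ is the constant $2$, the constant $1/2$, or a step function with values $1,2$ and a single jump at a rational point. There are countably many such functions, so these pairs form a null set. This proves (2).

For the converse we restrict $f$ to a random countable grid, on which Theorem~\ref{thm:local-global} can be used. Let $\xi=(\xi_{i,n})$, for $i\in[d]$ and $n\geq 1$, be independent random variables, with $\xi_{i,n}$ distributed according to $\mu_i$. For $x,y\in X$ put
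\[
\Gamma(x,y,\xi)=\prod_{i=1}^d\big(\{x_i,y_i\}\cup\{\xi_{i,n}:n\geq 1\}\big).
\]
Let $h(x,y)$ be the probability that $S\cap\Gamma(x,y,\xi)$ contains a path from $x$ to $y$. This event is a countable union of Borel conditions on $(x,y,\xi)$, so $h$ is Borel. It is symmetric and vanishes outside $S\times S$. Let
\[
R_x=\{y\in S:h(x,y)>0\}.
\]
The sets $R_x$ take the place of $\sim$-components.

\begin{lemma}
\label{lemma:R}
\begin{enumerate}
\item[(a)] For every $x\in S$, the sets $R_x$ and $S\setminus R_x$ form a splitting of $S$.
\item[(b)] If $\mu(R_x\cap R_y)>0$, then $y\in R_x$.
\item[(c)] $\mu(R_x)>0$ for almost every $x\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $y\in S$ and $i\in[d]$. Let $s=\xi_{i,1}$, and let $\xi'$ be obtained from $\xi$ by deleting this entry and shifting row $i$. Then $\xi'$ is independent of $s$ and has the same law as $\xi$. The grid $\Gamma(x,y[i\leftarrow s],\xi')$ is contained in $\Gamma(x,y,\xi)$, and a path that ends at $y[i\leftarrow s]$ can be continued to $y$. Hence
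\[
h(x,y)\geq\int h(x,y[i\leftarrow s])\,d\mu_i(s).
\]
So a line that meets $R_x$ in positive measure does not meet $S\setminus R_x$ at all.

(b) Let $w$ be the first column of $\xi$. Let $\xi'$ consist of the even columns and $\xi''$ of the remaining odd columns. These three are independent, and both $\Gamma(x,w,\xi')$ and $\Gamma(w,y,\xi'')$ are contained in $\Gamma(x,y,\xi)$. Hence
\[
h(x,y)\geq\int h(x,w)h(w,y)\,d\mu(w)>0.
\]

(c) Put $T_d=S$. For $k=d,\ldots,1$, let $T_{k-1}$ be the set of $x\in S$ such that the line through $x$ in direction $k$ meets $T_k$ in positive measure. Suppose that $S\setminus T_k$ is null. On almost every line in direction $k$, the sets $S$ and $T_k$ then have the same measure. If this measure is positive, the line misses $S\setminus T_{k-1}$, and otherwise it meets $S$ in a null set. So $S\setminus T_{k-1}$ is null. By induction, $S\setminus T_0$ is null.

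Let $x\in T_0$. By Fubini's theorem, there is a set of $y$ of positive measure for which $(y_1,\ldots,y_k,x_{k+1},\ldots,x_d)\in T_k$ for every $k$. These points form a path from $x$ to $y$ in $S\cap\Gamma(x,y,\xi)$, whatever $\xi$ is. So all such $y$ belong to $R_x$.
\end{proof}

\begin{lemma}
\label{lemma:grid}
Let $f$ have support $S$ and be \TP{} in pairs almost everywhere. Then almost every pair $(x,y)$ with $y\in R_x$ is good.
\end{lemma}

\begin{proof}
Choose $x$ and $y$ at random according to $\mu$, independently of each other and of $\xi$. Each factor of $\Gamma(x,y,\xi)$ is then enumerated by an independent sample from $\mu_i$. Any pair of grid points differing in exactly the two coordinates $i,j$ arises from a choice of one sample index for each other coordinate, and two distinct indices for each of $i$ and $j$. There are countably many such choices, and each gives a good pair almost surely.

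Thus, for almost every $(x,y)$, the restriction of $f$ to $\Gamma(x,y,\xi)$ is almost surely \TP{} in pairs at every point. If also $h(x,y)>0$, we can fix a value of $\xi$ for which this holds and for which $x$ and $y$ lie in one $\sim$-component of $S\cap\Gamma(x,y,\xi)$. The grid is a product of chains and a sublattice of $X$. So the pair $x,y$ is good by Theorem~\ref{thm:local-global}.
\end{proof}

Now assume (2). By Lemma~\ref{lemma:grid}, it suffices to show that
\[
E=\{(x,y)\in S\times S:\ y\notin R_x\text{ and }x,y\text{ are incomparable}\}
\]
is null. Suppose that it is not. For almost every $(x,y)\in E$, parts (b) and (c) of Lemma~\ref{lemma:R} give $\mu(R_x\setminus R_y)>0$. Since $h$ is symmetric, $w\in R_x\setminus R_y$ means that $x\in R_w$ and $y\notin R_w$. By Fubini's theorem, there is a $w\in S$ such that the incomparable pairs in $R_w\times(S\setminus R_w)$ have positive measure. By part (a) of that lemma, this contradicts (2).
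\end{proof}

Combining the theorem with Proposition~\ref{prop:essential} gives the conjecture with no regularity assumption on the density.

\begin{corollary}
\label{cor:ae}
Suppose that each $\mu_i$ is positive on nonempty open subsets of $X_i$, and that $S(f)$ differs by a null set from a coordinate-wise connected open subset of $X$. If $f$ is \TP{} in pairs almost everywhere, then it is \MTP{} almost everywhere.
\end{corollary}

For example, this applies to every Lebesgue density on $\R^d$ with convex support.

\section{Factorization on connected supports}
\label{sec:HC}

In this section the chains $X_i$ are finite, and $G$ is a graph on $[d]$. A {\em clique} is any set of pairwise adjacent vertices, possibly empty. For $C\subseteq[d]$, we write $x_C$ and $S_C$ for the projections of a point $x$ and a set $S$ to the coordinates in $C$.

A function $f:X\to[0,\infty)$ is {\em pairwise Markov} if
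\begin{equation}
\label{eqn:markov}
f(x)f(y)=f(x[i\leftarrow y_i])\,f(y[i\leftarrow x_i])
\end{equation}
whenever $i\neq j$ are non-adjacent and $x,y$ agree outside $\{i,j\}$. For a probability distribution, this says that non-adjacent variables are conditionally independent given all the others. We say that $f$ {\em factorizes} if $f(x)=\prod_C\psi_C(x_C)$ for non-negative functions $\psi_C$ indexed by the cliques.

A function that factorizes is pairwise Markov, since no clique contains both $i$ and $j$. The Hammersley--Clifford theorem gives the converse for strictly positive $f$, and the converse is false in general (see \cite{La}).

\begin{theorem}
\label{thm:HC}
Suppose that $S=S(f)$ is nonempty, $\sim$-connected and diamond-closed. If $f$ is pairwise Markov, then it factorizes. In particular, this holds for every distribution that is \TP{} in pairs and has coordinate-wise connected support.
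\end{theorem}

The proof uses M\"obius inversion, as in Grimmett's proof for positive distributions \cite{Gr}. Theorem~\ref{thm:closed} allows us to carry out the inversion on the support itself.

\begin{proof}
By Theorem~\ref{thm:closed}, $S$ is a finite sublattice of $X$, and if $z$ covers $w$ in $S$, then $z$ and $w$ differ in exactly one coordinate. Let $\hat 0$ be the least element of $S$. For $z\in S$, let $C(z)$ be the set of $i$ such that $z$ covers an element of $S$ that differs from it in coordinate $i$. This element is unique, because any two candidates are comparable. We denote it by $z^i$.

\begin{lemma}
\label{lemma:order}
For $x,z\in S$, we have $z\leq x$ if and only if $z_i\leq x_i$ for all $i\in C(z)$.
\end{lemma}

\begin{proof}
One direction is clear. If $z\not\leq x$, then $z\wedge x<z$, so $z\wedge x\leq z^i$ for some $i\in C(z)$. Then $\min(z_i,x_i)<z_i$, that is, $x_i<z_i$.
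\end{proof}

\begin{lemma}
\label{lemma:support}
If $x\in X$ and $x_C\in S_C$ for every clique $C$, then $x\in S$.
\end{lemma}

\begin{proof}
For $a\in S_{\{i\}}$, let $m(i,a)$ be the meet of all elements of $S$ with $i$th coordinate $a$. If $s\in S$ and $s_i\geq a$, then $s\wedge m(i,a)$ has $i$th coordinate $a$, and so $s\geq m(i,a)$. We claim that $m(i,a)\leq x$ whenever $a\leq x_i$. Given this, $x=\bigvee_i m(i,x_i)\in S$.

We prove the claim by induction on the element $p=m(i,a)$ of the finite poset $S$. Each $x_j$ lies in $S_{\{j\}}$, so $\hat 0\leq x$, and we may assume $p\neq\hat 0$. Every element of $S$ strictly below $p$ has smaller $i$th coordinate, so $C(p)=\{i\}$. Put $q=p^i$. Since $p$ and $q$ differ only in coordinate $i$, and $p_i\leq x_i$, it suffices to show that $q\leq x$.

We first check that $q_j\leq x_j$ for each $j\in C(q)$. This is clear for $j=i$, so let $j\neq i$. The points $q^j$ and $p$ agree outside $\{i,j\}$. If $i$ and $j$ were non-adjacent, (\ref{eqn:markov}) would put $q^j[i\leftarrow a]$ in $S$. This point is strictly below $p$ and has $i$th coordinate $a$, which is impossible. So $\{i,j\}$ is a clique, and some $s\in S$ has $s_i=x_i$ and $s_j=x_j$. Since $s_i\geq a$, we have $s\geq p$, and so $x_j\geq p_j=q_j$.

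For $j\in C(q)$ we have $m(j,q_j)\leq q<p$, so $m(j,q_j)\leq x$ by induction. Let $w\in S$ be the join of these elements and $\hat 0$. Then $w\leq x$, and $q\leq w$ by Lemma~\ref{lemma:order}.
\end{proof}

Define $\varphi:S\to\R$ recursively by
\[
\log f(x)=\sum_{z\in S,\ z\leq x}\varphi(z)\qquad(x\in S).
\]
For $z\in S$ and $B\subseteq C(z)$, let $z^B\in S$ be the meet of $z$ and the elements $z^i$ with $i\in B$. It is obtained from $z$ by replacing $z_i$ with $(z^i)_i$ for each $i\in B$. Every element of $S$ strictly below $z$ lies below some $z^i$, so inclusion--exclusion gives
\[
\varphi(z)=\sum_{B\subseteq C(z)}(-1)^{|B|}\log f(z^B).
\]
Suppose that $i,j\in C(z)$ are distinct and non-adjacent. For each $B\subseteq C(z)\setminus\{i,j\}$, the four terms indexed by $B$, $B\cup\{i\}$, $B\cup\{j\}$ and $B\cup\{i,j\}$ cancel by (\ref{eqn:markov}). So $\varphi(z)=0$ unless $C(z)$ is a clique.

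For each clique $C$, put
\[
\psi_C(x_C)=\one_{S_C}(x_C)\,\exp\Big(\sum_{z\in S:\ C(z)=C,\ z_C\leq x_C}\varphi(z)\Big).
\]
By Lemma~\ref{lemma:order}, $\prod_C\psi_C(x_C)=f(x)$ for $x\in S$. By Lemma~\ref{lemma:support}, the product vanishes for $x\notin S$. Thus $f$ factorizes.
\end{proof}

\begin{example}
Connectedness cannot be dropped from Theorem~\ref{thm:HC}. The uniform distribution on $\{(0,0,0),(1,1,1)\}$ is \MTP, and it is pairwise Markov for the graph with no edges. It does not factorize according to that graph, because its support is not a product set.
\end{example}

\end{document}
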